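# Stability of self-similar expansion of a viscous gas without heat conduction: all adiabatic exponents and no symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the free boundary problem for the three-dimensional full compressible Navier–Stokes equations with constant shear viscosity, zero bulk viscosity and no heat conduction. We prove that small perturbations of any self-similar solution exist globally, for every $\gamma>1$ and every initial expansion rate, without symmetry. For radial perturbations the entropy is bounded uniformly in time for every $\gamma>1$. For general perturbations the rescaled pressure is stable if and only if $\gamma<3$. We also show that the limiting profile of a generic radial perturbation is not self-similar, which answers a question of Liu and Yuan.

## 1. Introduction

Let $M^\circ$ denote the trace-free symmetric part of a $3\times3$ matrix, and let $\mathbb Du=(\nabla u)^\circ$. For $\mu>0$ and $\gamma>1$ we consider, in a domain $\Omega(t)\subset\mathbb R^3$ moving with the fluid,

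$$
\begin{gathered}
\varrho_t+\operatorname{div}(\varrho u)=0,\qquad
\varrho(u_t+u\cdot\nabla u)=\operatorname{div}(2\mu\mathbb Du-pI),\\
p_t+u\cdot\nabla p+\gamma p\operatorname{div}u=2\mu(\gamma-1)|\mathbb Du|^2,\qquad
(2\mu\mathbb Du-pI)n|_{\partial\Omega(t)}=0 .
\end{gathered}\tag{1.1}
$$

The entropy is $s=c_v\log(p/\varrho^\gamma)$.

Let $B$ be the unit ball, and write $x=|y|$ and $e=y/|y|$. Fix $\delta>0$, $\alpha_0>0$, $\alpha_1\in\mathbb R$ and a radial $\bar\rho\in L^\infty(B)$ with $\bar\rho>0$ a.e. Define

$$
\bar p(x)=\delta\int_x^1 z\bar\rho(z)\,dz,\qquad \alpha''=\delta\alpha^{2-3\gamma},\qquad (\alpha,\alpha')(0)=(\alpha_0,\alpha_1).
$$

The flow $y\mapsto\alpha(t)y$, with density $\alpha^{-3}\bar\rho$ and pressure $\alpha^{-3\gamma}\bar p$, is a *self-similar solution* of (1.1).

The quantity $v_\infty^2=\alpha'^2+2\delta\alpha^{3-3\gamma}/(3\gamma-3)$ is constant, so $\alpha$ is bounded away from zero. The convex function $\alpha$ is unbounded, since otherwise $\alpha''\ge c>0$. Hence

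$$
\alpha\simeq1+t,\qquad |\alpha'|\le v_\infty,\qquad \alpha(t)/t\to v_\infty>0. \tag{1.2}
$$

### Previous results

Liu and Yuan [1] studied **radial** perturbations when $\bar\rho$ is comparable to a power of $1-x$ and $\alpha_1$ is **sufficiently large**. They proved:

- global existence for $\gamma>7/6$;
- an entropy bound that grows in time for $7/6<\gamma<7/3$;
- a uniform entropy bound for $11/9<\gamma<5/3$.

They asked whether a perturbed solution approaches a relabeled self-similar solution.

To my knowledge these are the best results for this problem. The later work [2] proves nonexistence of entropy-bounded classical solutions for certain data when the bulk viscosity is positive. Hu, Xin and Yuan [3] treat radial isentropic expanding flows with degenerate viscosity, and Cao [4] treats a radial self-gravitating problem. Stability without symmetry is known for the Euler equations [5, 6, 7]. The viscous results on expanding affine solutions reviewed in [3] all assume spherical symmetry.

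### What is new

1. Global existence and convergence of the rescaled flow hold **without symmetry, for all $\gamma>1$ and all $\alpha_1\in\mathbb R$**. No vanishing rate is imposed on the density (Theorem 1).
2. For radial perturbations, the uniform entropy bound holds for **all $\gamma>1$** (Theorem 2).
3. The question of Liu and Yuan has a negative answer for an open dense set of small radial data (Theorem 3).
4. Without symmetry, $\gamma=3$ is the exact threshold for stability of the rescaled pressure (Theorems 1 and 4).

The stabilizing effect of expansion was exploited in [5, 1]. Combining an energy estimate for the acceleration with elliptic regularity is a method of Hoff [8] and Cho–Choe–Kim [9]. In Section 6 we integrate the radial equation from the boundary, as in [1].

The main additional observation concerns the kernel of the viscous operator. The component of the *acceleration* in that kernel is given directly by the pressure imbalance. One energy estimate therefore controls the whole acceleration, with a damping rate that grows like $t$.

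## 2. Formulation and results

Write the flow map as $X(t,y)=\alpha(t)\xi(t,y)$ for $y\in B$, and set

$$
A=(\nabla\xi)^{-1},\quad J=\det\nabla\xi,\quad D_\xi\varphi=(\nabla\varphi A)^\circ,\quad \operatorname{div}_\xi\varphi=\operatorname{tr}(\nabla\varphi A).
$$

Conservation of mass gives $\varrho\circ X=\rho(y)/(\alpha^3J)$, with $\rho$ independent of time. Define

$$
w=\alpha^2\xi_t,\qquad h=w_t/\alpha,\qquad P=\alpha^{3\gamma}p\circ X,\qquad Q=PJ^\gamma .
$$

Then

$$
u\circ X=\alpha'\xi+\frac w\alpha,\quad X_{tt}=h+\delta\alpha^{2-3\gamma}\xi,\quad \mathbb Du\circ X=\alpha^{-2}D_\xi w,\quad s\circ X=c_v\log\frac Q{\rho^\gamma}.
$$

We treat two settings together.

- **(G), general:** $V=H^1(B;\mathbb R^3)$, $Y=W^{1,4}(B)$, $Z=W^{2,4}(B;\mathbb R^3)$.
- **(R), radial:** $V$ consists of the $H^1$ fields $\varphi(x)e$, $Y=L^\infty(B)$, $Z=V\cap W^{1,\infty}$, and all scalar functions are radial.

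In both settings $Y\subset L^\infty$ is a Banach algebra containing $\bar p$. The norms of $Y$ and $Z$ are lower semicontinuous on $L^2$ and $V$ respectively. Time integrals are taken in the latter spaces.

Write $\|\cdot\|_q$ for the $L^q(B)$ norm. Let $(\varphi,\psi)_\rho=\int_B\rho\,\varphi\cdot\psi$, with norm $\|\cdot\|_\rho$ and Hilbert space $L^2_\rho$. Put

$$
a_\xi(z,\varphi)=2\mu\int_BJ\,D_\xi z:D_\xi\varphi,\qquad
L(\varphi)=\alpha^{2-3\gamma}\Big(\int_BJP\operatorname{div}_\xi\varphi-\delta(\xi,\varphi)_\rho\Big).
$$

Problem (1.1), including the boundary condition, becomes

$$
(h,\varphi)_\rho+a_\xi(w,\varphi)=L(\varphi)\quad\text{for all }\varphi\in V, \tag{2.1}
$$

$$
w_t=\alpha h,\qquad \xi_t=\alpha^{-2}w,\qquad Q_t=2\mu(\gamma-1)\alpha^{3\gamma-4}J^\gamma|D_\xi w|^2. \tag{2.2}
$$

In (R), averaging over $O(3)$ extends (2.1) to all $H^1$ test fields.

A **solution** on $[0,T]$ satisfies (2.1)–(2.2) with

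$$
w\in H^1(0,T;V),\quad \int_0^T\|w\|_Z^2\,dt<\infty,\quad \xi\in C([0,T];Z),\quad Q\in C([0,T];Y),\quad \|\nabla\xi-I\|_\infty<1 .
$$

The last condition makes $\xi$ bi-Lipschitz on the convex set $B$. In (G) this is a strong solution: the equations hold a.e., and the boundary condition holds in the trace sense. For (R), see Remark 9.

A datum $(\rho,\xi_0,w_0,Q_0)\in L^\infty\times Z\times V\times Y$ is **admissible** if $\rho>0$ a.e., $Q_0\ge0$, $\|\nabla\xi_0-I\|_\infty<1$, and (2.1) holds at the initial time with some $h_0\in L^2_\rho$. This is the usual compatibility condition. The size of the perturbation is

$$
\varepsilon=\|\rho-\bar\rho\|_\infty+\|\xi_0-\mathrm{id}\|_Z+\|w_0\|_V+\|Q_0-\bar p\|_Y+\|h_0\|_\rho .
$$

For fixed $\rho$, the same norms define the distance between two data. Finally, let

$$
[F]_t=\Big(\frac1{1+t}\int_t^{2t+1}F^2\Big)^{1/2},\qquad
\beta_*=\begin{cases}\min(3\gamma,5)&\text{in (G)},\\ 3\gamma&\text{in (R)}.\end{cases}
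$$

Unless stated otherwise, constants depend only on $\mu,\gamma,\delta,\alpha_0,\alpha_1,\bar\rho$.

**Theorem 1 (global stability).** *Let $\gamma>1$ and fix any self-similar solution. In either setting there is $\varepsilon_0>0$ such that every admissible datum with $\varepsilon<\varepsilon_0$ has a unique global solution. It satisfies $\|\xi(t)-\mathrm{id}\|_Z\le C\varepsilon$ and, for some $\xi_\infty\in Z$,*

$$
\|\xi(t)-\xi_\infty\|_Z+\Big\|u\circ X-\frac{\alpha'}\alpha X\Big\|_{V}\le\frac{C\varepsilon}{1+t}\Big(1+\int_0^t\alpha^{3-3\gamma}\Big), \tag{2.3}
$$

$$
\|\mathbb Du\circ X\|_2+\big[\|\mathbb Du\circ X\|_Y\big]_t\le C\varepsilon(1+t)^{-\beta_*}, \tag{2.4}
$$

$$
\|Q(t)-Q_0\|_Y\le C\varepsilon^2\Big(1+\int_0^t\alpha^{3\gamma-2\beta_*}\Big). \tag{2.5}
$$

*In (R) for all $\gamma>1$, and in (G) for $1<\gamma<3$, we have $\|P(t)-\bar p\|_Y\le C\varepsilon$, and $P(t)$ converges in $Y$ to a limit $P_\infty$.*

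**Theorem 2 (entropy).** *In (R), let $\varepsilon<\varepsilon_0$. Suppose that $\rho\le\Lambda\bar\rho$ and $\Lambda^{-1}\bar p\le Q_0\le\Lambda\bar p$ for some $\Lambda\ge1$. Then, for all $t\ge0$ and a.e. $y$,*

$$
0\le s(t,X(t,y))-s(0,X(0,y))\le C_\Lambda\varepsilon,\qquad |P(t,y)-P_0(y)|\le C_\Lambda\varepsilon\,\bar p(y).
$$

*The entropy increment converges in $L^\infty(B)$ at the rate $(1+t)^{1-3\gamma}$. In particular, initially bounded entropy stays bounded uniformly in time.*

In (R), extend the rescaled fields $\alpha^3\varrho(t,\alpha z)$ and $\alpha^{3\gamma}p(t,\alpha z)$ by zero. By Theorem 1 they converge in distributions to $\varrho_\infty=(\rho/J_\infty)\circ\xi_\infty^{-1}$ and $p_\infty=P_\infty\circ\xi_\infty^{-1}$. Call the solution **asymptotically self-similar** if

$$
\nabla p_\infty=-\delta_\infty\varrho_\infty z\quad\text{in }\mathcal D'(\mathbb R^3),\quad\text{for some }\delta_\infty\in\mathbb R. \tag{2.6}
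$$

By (1.2), any two self-similar scale factors are asymptotically proportional. So (2.6) is necessary for the rescaled fields to approach those of any self-similar solution.

**Theorem 3 (the limit is generically not self-similar).** *In (R) there is $C_*$ such that every asymptotically self-similar solution with $\varepsilon<\varepsilon_0$ satisfies*

$$
\operatorname{Lip}\big(P_0-\bar p;[\tfrac12,1]\big)\le C_*\varepsilon. \tag{2.7}
$$

*For fixed $\rho$, the data violating (2.7) are open and dense among admissible data with $\varepsilon<\varepsilon_0$. Every solution in this class that is not asymptotically self-similar satisfies*

$$\liminf_{t\to\infty}t^{3\gamma}\big[\|\mathbb Du\circ X\|_2\big]_t>0,$$

*so the rate (2.4) is sharp in (R).*

**Theorem 4 (the threshold $\gamma=3$).** *In (G), let $\gamma>5/3$ and $\varepsilon<\varepsilon_0$. Suppose that the angular momentum about the center of mass is nonzero. Then*

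$$\liminf_{t\to\infty}t^5\big[\|\mathbb Du\circ X\|_2\big]_t>0.$$

*Moreover, for large $t$ and with constants depending on the solution,*

$$
\int_BP(t)\simeq\log t\quad\text{if }\gamma=3,\qquad \int_BP(t)\simeq t^{3\gamma-9}\quad\text{if }\gamma>3 .
$$

Theorem 4 applies to the datum $(\bar\rho,\mathrm{id},\omega\times y,\bar p)$, for which $h_0=0$, with arbitrarily small $\omega\ne0$. Thus an arbitrarily slow rigid rotation destabilizes the rescaled pressure when $\gamma\ge3$.

**Comparison with [1].** In the notation of [1],

$$
\rho=\bar\rho,\quad \xi=(1+\eta)y,\quad P=(1+q)\bar p,\quad w_0=\alpha_0\eta_1y,\quad h_0=(\eta_2+\alpha_1\eta_1)y/\alpha_0 .
$$

The compatible small data of [1] therefore satisfy the hypotheses of Theorems 1 and 2 in (R). We require less regularity of the data, and we control $\|\nabla w\|_\infty$ in time averages, whereas [1] controls it at each time. In (G) we make no claim about the entropy at the vacuum boundary.

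## 3. Elliptic estimates

We use two known results.

**(K) Trace-free Korn inequality** [10, Theorem 1.1]. For $\varphi\in H^1(B;\mathbb R^3)$,

$$\|\varphi\|_{H^1}\lesssim\|\mathbb D\varphi\|_2+\|\varphi\|_2.$$

The kernel of $\mathbb D$ consists of the conformal Killing fields

$$
K(z)=c_0+\lambda z+\omega\times z+2(c\cdot z)z-|z|^2c. \tag{3.1}
$$

**(E) Regularity for the traction problem.** Let $F\in W^{1,4}$ and $g\in L^4$. The $H^1$ solution of

$$a_{\rm id}(z,\varphi)+\int z\cdot\varphi=\int F:\nabla\varphi+\int g\cdot\varphi\quad\text{for all }\varphi\in H^1$$

satisfies $\|z\|_{W^{2,4}}\lesssim\|F\|_{W^{1,4}}+\|g\|_4$.

This is a Lamé traction problem. It is coercive by (K), so it satisfies the complementing condition. Smooth data give smooth solutions [11, Chapter 4], the estimate is that of Agmon–Douglis–Nirenberg [12], and general data follow by approximation.

Let $\mathcal K$ be the space (3.1) in (G), and the space of dilations $\lambda z$ in (R). Fix a basis $(K_i)$ of $\mathcal K$. Note that $D_\xi(K\circ\xi)=0$ for $K\in\mathcal K$. Let $\Pi_\xi$ be the $L^2_\rho$-orthogonal projection onto $\mathcal K\circ\xi$.

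**Lemma 5.** *There is $\varepsilon_*>0$ such that the following statements hold whenever $\|\xi-\mathrm{id}\|_Z+\|\rho-\bar\rho\|_\infty\le\varepsilon_*$.*

*(a) For $\varphi\in V$,*

$$\|\varphi\|_V\lesssim\|D_\xi\varphi\|_2+\sum_i|(\varphi,K_i\circ\xi)_\rho|.$$

*In particular, $\|\varphi-\Pi_\xi\varphi\|_V\lesssim\|D_\xi\varphi\|_2$.*

*(b) Let $\pi\in Y$ and $g\in L^4$, both radial in (R). Suppose that $z\in V$ satisfies $a_\xi(z,\varphi)=\int J\pi\operatorname{div}_\xi\varphi+\int g\cdot\varphi$ for all $\varphi\in V$. Then*

$$
\|z\|_Z\lesssim\|\pi\|_Y+\|g\|_4+\|z\|_V,\qquad
\|D_\xi z\|_Y\lesssim\|\pi\|_Y+\|g\|_4,\qquad
\|D_\xi z\|_2\lesssim\|\pi\|_2+\|g\|_2 .
$$

*Proof.* (a) First take $(\xi,\rho)=(\mathrm{id},\bar\rho)$. If the estimate failed, (K) and Rellich's theorem would give a nonzero $K\in\mathcal K$ with $(K,K)_{\bar\rho}=0$, which is impossible. Passing to $(\xi,\rho)$ changes the right side by $O(\varepsilon_*)\|\varphi\|_V$, which can be absorbed.

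(b) We begin with the first estimate. In (G),

$$(a_\xi-a_{\rm id})(z,\varphi)=\int M[\nabla z]:\nabla\varphi,\qquad \|M[\nabla z]\|_Y\lesssim\varepsilon_*\|z\|_Z .$$

A Neumann series therefore extends (E) to $a_\xi$, and the $H^1$ solution is unique by (a). Apply this with $F=\pi JA^T$ and with $g+z$ in place of $g$.

In (R), change variables by the bi-Lipschitz map $\xi$. This reduces the claim to $\xi=\mathrm{id}$ on a ball of radius $R\simeq1$. Identify radial fields with their scalar components, and put

$$\nu=4\mu/3,\qquad b=z'-z/r,\qquad d=z'+2z/r .$$

For $\varphi$ supported in $(0,R]$, the equation reads

$$
\int_0^R(\nu b-\pi)(r^2\varphi)'\,dr=\int_0^R(3\nu b/r+g)\,r^2\varphi\,dr .
$$

Thus $(\nu b-\pi)'=-3\nu b/r-g$, and $\nu b-\pi$ vanishes at $R$. Since $b/r=(z/r)'$, we obtain

$$
\nu d(r)=\pi(r)+3\nu\frac{z(R)}R+\int_r^Rg,\qquad \frac{z(r)}r=r^{-3}\int_0^r\tilde r^2d(\tilde r)\,d\tilde r .
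$$

The trace theorem gives $|z(R)|\lesssim\|z\|_V$, and Hölder's inequality gives $\int_0^R|g|\,dr\lesssim\|g\|_4$. This bounds $d$ and $z/r$, and hence $\nabla z$, as required.

For the other two estimates, note that $\tilde z=z-\Pi_\xi z$ solves the same equation and has $D_\xi\tilde z=D_\xi z$. Testing with $\tilde z$ and using (a) gives $\|\tilde z\|_V\lesssim\|\pi\|_2+\|g\|_2$. Now apply the first estimate to $\tilde z$. ∎

## 4. Local theory

Throughout the rest of the paper,

$$
W=\|w\|_V,\qquad H=\|h\|_V,\qquad G=\nabla w\,A .
$$

We have $A_t=-\alpha^{-2}AG$ and $J_t=\alpha^{-2}J\operatorname{tr}G$. For fixed $z$ and $\varphi$, the time derivative of $a_\xi(z,\varphi)$ is therefore

$$
\dot a(z,\varphi)=2\mu\alpha^{-2}\int J\Big(\operatorname{tr}G\;D_\xi z:D_\xi\varphi-(\nabla zAG)^\circ:D_\xi\varphi-D_\xi z:(\nabla\varphi AG)^\circ\Big). \tag{4.1}
$$

For a solution, $\|\dot a(w,\cdot)\|_{V'}$ and $\|Q_t\|_2$ are bounded by $C_TW\|w\|_Z$, which lies in $L^2(0,T)$. Hence $(h,\cdot)_\rho=L-a_\xi(w,\cdot)$ belongs to $H^1(0,T;V')$.

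We apply the Lions–Magenes lemma [13, Chapter III, Lemma 1.2] to the triple $V\subset L^2_\rho\subset V'$. It says that $h\in L^2V$ and $h_t\in L^2V'$ imply $h\in C([0,T];L^2_\rho)$ and $\frac d{dt}\|h\|_\rho^2=2\langle h_t,h\rangle$. Thus

$$
\frac12\frac d{dt}\|h\|_\rho^2+\alpha\,a_\xi(h,h)=\mathcal R(h),\qquad \mathcal R:=L_t-\dot a(w,\cdot). \tag{4.2}
$$

Moreover, (2.1) holds at every time, so the state of a solution at any time is an admissible datum.

**Lemma 6.** *Consider an admissible datum at time $t_0\ge0$ with*

$$
\|\xi_0-\mathrm{id}\|_Z+\|\rho-\bar\rho\|_\infty\le\varepsilon_*/2,\qquad t_0+\|w_0\|_V+\|h_0\|_\rho+\|Q_0\|_Y\le M_0 .
$$

*A solution exists on $[t_0,t_0+T]$, where $T=T(M_0)>0$. Any two solutions with this datum agree near $t_0$.*

*Proof.* We write $t_0=0$ and take $T\le1$. Constants in this proof depend on $M_0$ but not on $T$. The set

$$
\mathcal S=\{\tilde w:\ \|\tilde w\|_{L^\infty V}\le M_0+1,\ \|\tilde w\|_{L^2Z}\le1\}
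$$

is nonempty and closed in $L^2(0,T;V)$.

Given $\tilde w\in\mathcal S$, define $\xi$ and $Q$ by the last two equations of (2.2), with $\tilde w$ in place of $w$. For small $T$,

$$
\|\xi-\xi_0\|_Z\le CT^{1/2}\le\varepsilon_*/2,\qquad \|Q\|_Y+\|L_t\|_{L^2V'}\le C,\qquad |\dot a(z,\varphi)|\le C\|\tilde w\|_Z\|z\|_V\|\varphi\|_V .
$$

*The linear problem.* We solve (2.1), with $h=w_t/\alpha$ and $w(0)=w_0$, by Galerkin's method. Use increasing finite-dimensional subspaces that contain $w_0$ and have dense union in $V$. The mass matrices are invertible because $\rho>0$ a.e. By admissibility, the approximate $h(0)$ is the $L^2_\rho$ projection of $h_0$.

The approximations satisfy (4.2). Lemma 5(a) gives $H^2\lesssim a_\xi(h,h)+\|h\|_\rho^2$, so Gronwall's inequality yields

$$
\sup\|h\|_\rho^2+\int_0^TH^2\le C\big(1+\sup W^2\big)\le C\Big(1+T\int_0^TH^2\Big).
$$

For small $T$ the left side is at most $C$. A weak limit solves the linear problem and obeys the same bound. It is unique, as one sees by testing the equation for a difference with that difference.

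*Invariance of $\mathcal S$.* We have $W\le M_0+CT^{1/2}$. Interpolation gives $\|\rho h\|_4\lesssim\|h\|_\rho^{1/4}H^{3/4}$, so Lemma 5(b) implies

$$\|w\|_Z\le C(1+H^{3/4}),\qquad \|w\|_{L^2Z}\le CT^{1/8}.$$

Thus $w\in\mathcal S$ for small $T$.

*Contraction.* Take $\tilde w_1,\tilde w_2\in\mathcal S$. Put $d=\|\tilde w_1-\tilde w_2\|_{L^2V}$ and $m=\|\tilde w_1\|_Z+\|\tilde w_2\|_Z$. Then $\|\xi_1-\xi_2\|_{L^\infty V}\le CT^{1/2}d$, and

$$
\|\partial_t(Q_1-Q_2)\|_2\le C\big(m\|\tilde w_1-\tilde w_2\|_V+m^2\|\xi_1-\xi_2\|_V\big).
$$

Hence $\|Q_1-Q_2\|_{L^\infty L^2}\le Cd$. The difference $w_1-w_2$ solves the linear problem for $a_{\xi_1}$, with zero initial value and right side

$$L_1-L_2-(a_{\xi_1}-a_{\xi_2})(w_2,\cdot).$$

The $V'$ norm of this functional is at most $C\|Q_1-Q_2\|_2+C(1+\|w_2\|_Z)\|\xi_1-\xi_2\|_V$. The energy estimate now gives $\|w_1-w_2\|_{L^2V}\le CT^{1/2}d$.

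For small $T$ the map $\tilde w\mapsto w$ therefore has a unique fixed point in $\mathcal S$. Every solution belongs to $\mathcal S$ on a sufficiently short interval, which proves uniqueness. ∎

## 5. Proof of Theorem 1

Let $\sigma=1$ in (G) and $\sigma=0$ in (R). Define

$$
f=\alpha^{2-3\gamma}\big(\|\rho-\bar\rho\|_\infty+\|\xi-\mathrm{id}\|_Z+\|Q-\bar p\|_Y\big),\qquad
g=f+\alpha^{-1-3\gamma}W+\sigma\alpha^{-3}W^2 .
$$

In Steps 1 and 2 we assume that the hypothesis of Lemma 5 holds and that $W/\alpha$ is sufficiently small.

### Step 1. Elliptic bounds

We have $J\operatorname{div}_\xi\varphi=\operatorname{cof}\nabla\xi:\nabla\varphi$. Use Piola's identity, $\nabla\bar p=-\delta\bar\rho y$, and $\bar p|_{\partial B}=0$ to write

$$
L(\varphi)=\alpha^{2-3\gamma}\Big(\int J(P-\bar p)\operatorname{div}_\xi\varphi+\delta\int\big(\bar\rho\,(\operatorname{cof}\nabla\xi)y-\rho\xi\big)\cdot\varphi\Big).
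$$

Thus $\|L\|_{V'}\lesssim f$. Applying Lemma 5(b) to (2.1) gives

$$
\|D_\xi w\|_Y\lesssim H+f,\qquad \|w\|_Z\lesssim W+H+f,\qquad \|D_\xi w\|_2\lesssim\|h\|_\rho+f. \tag{5.1}
$$

It follows from (2.2) that

$$
W(t)\le\varepsilon+\int_0^t\alpha H,\qquad \|\xi_t\|_Z\lesssim\alpha^{-2}(W+H+f),\qquad \|Q_t\|_Y\lesssim\alpha^{3\gamma-4}(H+f)^2. \tag{5.2}
$$

### Step 2. The acceleration

Test (2.1) with $K_i\circ\xi$. The viscous term vanishes, so $|(h,K_i\circ\xi)_\rho|\lesssim f$. By Lemma 5(a),

$$
H^2\lesssim a_\xi(h,h)+f^2. \tag{5.3}
$$

Next we bound $\mathcal R$. In (R) the matrix $G$ is symmetric, so $G=G^\circ+\frac13(\operatorname{tr}G)I$ and $|(G^2)^\circ|\lesssim|G||G^\circ|$. In both settings, therefore, (4.1) and (5.1) give

$$
\|\dot a(w,\cdot)\|_{V'}\lesssim\alpha^{-2}W\big(\|G^\circ\|_\infty+\sigma\|G\|_\infty\big)\lesssim\alpha^{-2}W(H+f+\sigma W).
$$

Differentiating the definition of $L$, with $JP=QJ^{1-\gamma}$, gives

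$$
\|L_t\|_{V'}\lesssim\alpha^{-1}f+\alpha^{2-3\gamma}\big(\|Q_t\|_2+(1+\|Q\|_\infty)\alpha^{-2}W\big).
$$

Here $\alpha^{2-3\gamma}\|Q_t\|_2\lesssim\alpha^{-2}W(H+f)$ and $\alpha^{2-3\gamma}\|Q\|_\infty\lesssim\alpha^{2-3\gamma}+f$. Altogether,

$$
\|\mathcal R\|_{V'}\lesssim\alpha^{-1}f+\alpha^{-3\gamma}W+\alpha^{-2}W(H+f+\sigma W)\lesssim\alpha g+\alpha^{-2}WH. \tag{5.4}
$$

Insert (5.3) and (5.4) into (4.2). The term $\alpha^{-2}WH^2$ can be absorbed because $W/\alpha$ is small. Young's inequality gives

$$
\frac d{dt}\|h\|_\rho^2+c\,\alpha H^2\le C\alpha g^2. \tag{5.5}
$$

Multiply by $\alpha^m$, where $m\ge0$. By (1.2), the extra term $m\alpha^{m-1}\alpha'\|h\|_\rho^2$ is at most $\frac c2\alpha^{m+1}H^2$ after a fixed time $t_m$. On $[0,t_m]$ we use Gronwall's inequality. This yields

$$
\alpha^m\|h(t)\|_\rho^2+\int_0^t\alpha^{m+1}H^2\le C_m\Big(\varepsilon^2+\int_0^t\alpha^{m+1}g^2\Big). \tag{5.6}
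$$

No condition on the sign or size of $\alpha_1$ has been used.

### Step 3. Global existence

Fix $\kappa\in(0,\frac12)$ with $3+2\kappa\le3\gamma$. This is possible for every $\gamma>1$. Define the continuous functions

$$
N(t)=\varepsilon+\sup_{[0,t]}\Big(\|\xi-\mathrm{id}\|_Z+\alpha^{3+2\kappa-3\gamma}\|Q-\bar p\|_Y+\alpha^{\kappa-1}W\Big),
$$

$$
M(t)^2=\varepsilon^2+\int_0^t\alpha^{-1-2\kappa}N^2 .
$$

Suppose that $N\le\varepsilon_1$ on $[0,T]$, where $\varepsilon_1\le\min(1,\varepsilon_*/2)$ is small enough for Steps 1 and 2. Then $M\lesssim N\le1$, and the definitions give $f\le g\lesssim\alpha^{-1-2\kappa}N$. By (5.6) with $m=2\kappa$,

$$
\alpha^{2\kappa}\|h\|_\rho^2+\int_0^t\alpha^{1+2\kappa}(H+f)^2\lesssim M^2 .
$$

Now (5.2) and the Cauchy–Schwarz inequality give, in turn,

$$
W\lesssim\varepsilon+\Big(\int_0^t\alpha^{1-2\kappa}\Big)^{1/2}M\lesssim\alpha^{1-\kappa}M,
$$

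$$
\|\xi-\mathrm{id}\|_Z\lesssim\varepsilon+M\int_0^t\alpha^{-1-\kappa}+M\Big(\int_0^t\alpha^{-5-2\kappa}\Big)^{1/2}\lesssim M,
$$

$$
\alpha^{3+2\kappa-3\gamma}\|Q-\bar p\|_Y\lesssim\varepsilon+\int_0^t\alpha^{2\kappa-1}(H+f)^2\lesssim\varepsilon+M^2\lesssim M .
$$

The last line uses $3+2\kappa-3\gamma\le0$ and (1.2). We conclude that

$$N(t)^2\lesssim\varepsilon^2+\int_0^t\alpha^{-1-2\kappa}N^2.$$

The weight is integrable on $(0,\infty)$, so Gronwall's inequality gives $N\le C\varepsilon$, with $C$ independent of $T$.

Choose $\varepsilon_0$ so that $N(0)$ and $C\varepsilon$ are less than $\varepsilon_1/2$. By continuity, $N\le C\varepsilon$ throughout the interval of existence. The quantities in Lemma 6 then stay bounded on bounded time intervals. Hence the solution is global and unique.

### Step 4. Decay

Suppose that, for some $\beta\in(3,\beta_*]$,

$$
g\lesssim\varepsilon\alpha^{2-\beta}. \tag{5.7}
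$$

Step 3 gives this for $\beta=3+2\kappa$. Applying (5.6) with $m=2\beta$ at time $2t+1$ gives

$$
[H+f]_t\lesssim\varepsilon\alpha^{2-\beta}. \tag{5.8}
$$

Summing over dyadic intervals, we obtain, for $j=1,2$ and real $m$,

$$
\int_0^t\alpha^m(H+f)^j\lesssim\varepsilon^j\Big(1+\int_0^t\alpha^{m+j(2-\beta)}\Big),\qquad
\int_t^\infty\alpha^m(H+f)^j\lesssim\varepsilon^j\int_t^\infty\alpha^{m+j(2-\beta)}. \tag{5.9}
$$

By (5.2),

$$
W\lesssim\varepsilon\Big(1+\int_0^t\alpha^{3-\beta}\Big),\qquad \|Q-Q_0\|_Y\lesssim\varepsilon^2\Big(1+\int_0^t\alpha^{3\gamma-2\beta}\Big). \tag{5.10}
$$

Let $\beta'=\min\{\beta_*,\,\beta+(\beta-3)/2\}$. We check the three terms of $g$.

- Since $\beta'\le3\gamma$ and $\beta'<2\beta-1$, (5.10) gives $\|Q-\bar p\|_Y\lesssim\varepsilon\alpha^{3\gamma-\beta'}$. Hence $f\lesssim\varepsilon\alpha^{2-\beta'}$.
- We have $\alpha^{-1-3\gamma}W\lesssim\varepsilon\alpha^{-3\gamma}$.
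- In (G), $\beta'\le5$ and $\beta'<2\beta-3$, so (5.10) gives $W\lesssim\varepsilon\alpha^{(5-\beta')/2}$. Hence $\alpha^{-3}W^2\lesssim\varepsilon\alpha^{2-\beta'}$.

Thus (5.7) holds with $\beta'$. After finitely many steps, **(5.7)–(5.10) hold with $\beta=\beta_*$.**

For $E=\|h\|_\rho^2$, inequality (5.5) now gives $E'+c\alpha E\le C\varepsilon^2\alpha^{5-2\beta_*}$. A large multiple of $\varepsilon^2\alpha^{4-2\beta_*}$ is a supersolution for large $t$. Therefore

$$
\|h\|_\rho\lesssim\varepsilon\alpha^{2-\beta_*}. \tag{5.11}
$$

Estimates (5.1), (5.8) and (5.11) prove (2.4), and (5.10) contains (2.5). Integrating the bound for $\xi_t$ in (5.2) over $(t,\infty)$, using (5.9) and (5.10), gives $\xi_\infty$ and (2.3).

Finally, $3\gamma-2\beta_*<-1$ always holds in (R), and it holds in (G) when $\gamma<3$. In these cases $\|Q_t\|_Y$ is integrable on $(0,\infty)$, which proves the assertions about $P=QJ^{-\gamma}$. ∎

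## 6. Radial flows

Write $\xi=r(t,x)e$, and identify $w$ and $h$ with their scalar components. Put

$$
\nu=\tfrac43\mu,\qquad b=\frac{w_x}{r_x}-\frac wr,\qquad S=\nu b-\alpha^{2-3\gamma}P .
$$

Then

$$2\mu|D_\xi w|^2=\nu b^2,\qquad \operatorname{div}_\xi w=b+3w/r,\qquad (w/r)_x=r_xb/r.$$

As in the proof of Lemma 5(b), equation (2.1) gives

$$
r^2S_x=x^2\rho\,(h+\delta\alpha^{2-3\gamma}r)-3\nu rr_xb,\qquad S(t,1)=0. \tag{6.1}
$$

Section 5 gives $|b|\lesssim H+f$, $f\lesssim\varepsilon\alpha^{2-3\gamma}$ and $0\le P\lesssim1$. On each interval $[x_0,1]$ with $x_0>0$, the one-dimensional Sobolev inequality gives $|h|+|w|/\alpha\le C_{x_0}(H+W/\alpha)$, and separately $|h|\le C_{x_0}H$. By (5.9),

$$
k:=\alpha^{3\gamma-4}(H+f)^2+\alpha^{-2}(H+f)\quad\text{satisfies}\quad\int_t^\infty k\lesssim\varepsilon(1+t)^{1-3\gamma}. \tag{6.2}
$$

### Proof of Theorem 2

Constants here may depend on $\Lambda$. Equation (6.1) is equivalent to

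$$
(r^3S)_x=x^2r\rho\,(h+\delta\alpha^{2-3\gamma}r)-3\alpha^{2-3\gamma}r^2r_xP .
$$

Integrating from $x\ge\frac12$ to $1$ gives

$$
|b(x)|\lesssim(H+\alpha^{2-3\gamma})\int_x^1\rho+\alpha^{2-3\gamma}\Big(Q(x)+\int_x^1Q\Big).
$$

For these $x$ we have $\int_x^1\rho\le2\Lambda\bar p(x)/\delta$.

For $\lambda\in(0,1)$, let $m_\lambda(t)=\|Q(t)/(\bar p+\lambda)\|_\infty$, which is finite. Since $\bar p$ is decreasing,

$$
|b|\lesssim(\bar p+\lambda)\big(H+\alpha^{2-3\gamma}(1+m_\lambda)\big).
$$

This also holds for $x\le\frac12$, where $\bar p\ge\bar p(\frac12)>0$.

In $Q_t=\nu(\gamma-1)\alpha^{3\gamma-4}J^\gamma b^2$, use this bound for one factor $b$ and $|b|\lesssim H+f$ for the other. We obtain

$$
0\le\frac{Q_t}{\bar p+\lambda}\lesssim k(t)\,(1+m_\lambda).
$$

Since $m_\lambda(0)\le\Lambda$, Gronwall's inequality and (6.2) bound $m_\lambda$ independently of $t$ and $\lambda$. Letting $\lambda\to0$ gives $0\le Q_t\lesssim k\bar p$.

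Because $Q\ge Q_0\ge\bar p/\Lambda$, it follows that $0\le\partial_t\log Q\lesssim k$. The theorem follows from (6.2) and $\|J-1\|_\infty\lesssim\varepsilon$. ∎

### Persistence of pressure differences

Let $\pi=P-\bar p$. For two points $x,x'$, write $\Delta F=F(x)-F(x')$.

**Lemma 7.** *Fix $x_0\in(0,1)$. For a.e. $x,x'\in[x_0,1]$ and $0\le t\le\infty$,*

$$
|\Delta\pi(t)|\le C_{x_0}\big(|\Delta\pi(0)|+\varepsilon|x-x'|\big),\qquad
|\Delta\pi(0)|\le C_{x_0}\big(|\Delta\pi(t)|+\varepsilon|x-x'|\big).
$$

*Proof.* Let $\Sigma=S+\alpha^{2-3\gamma}\bar p=\nu b-\alpha^{2-3\gamma}\pi$. By (6.1),

$$
\Sigma_x=\frac{x^2}{r^2}\rho h-3\nu\frac{r_x}rb+\delta\alpha^{2-3\gamma}\Big(\frac{x^2\rho}r-x\bar\rho\Big).
$$

Hence $|\Sigma_x|+|(w/r)_x|\lesssim H+f$ on $[x_0,1]$. It follows that

$$
|\Delta b|+|\Delta(w/r)|\lesssim(H+f)|x-x'|+\alpha^{2-3\gamma}|\Delta\pi|. \tag{6.3}
$$

By (2.2),

$$
\pi_t=\nu(\gamma-1)\alpha^{3\gamma-4}b^2-\gamma\alpha^{-2}P\,(b+3w/r).
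$$

Take differences. Using (6.3), (5.1) and $|\Delta P|\le|\Delta\pi|+C|x-x'|$, we get

$$
|\partial_t\Delta\pi|\lesssim(\alpha^{-3\gamma}+k_1)|\Delta\pi|+k_1|x-x'|,\qquad k_1=k+\alpha^{-2}W .
$$

We have $\int_0^\infty k_1\lesssim\varepsilon$ and $\int_0^\infty\alpha^{-3\gamma}<\infty$. Apply Gronwall's inequality forward and backward in time. ∎

**Lemma 8.** *The radial solution satisfies $\int_t^{2t+1}a_\xi(h,h)\lesssim(1+t)^{3-6\gamma}$.*

*Proof.* Since $\sigma=0$ and $W\lesssim\alpha$, the first inequality in (5.4) gives

$$\|\mathcal R\|_{V'}\lesssim\alpha^{-1}(H+f)+\alpha^{1-3\gamma}.$$

Integrate (4.2) over $[t,2t+1]$, and use (5.8) and (5.11). This gives $\int_t^{2t+1}\alpha\,a_\xi(h,h)\lesssim(1+t)^{4-6\gamma}$. ∎

### Proof of Theorem 3

*The necessary condition.* In Lagrangian variables, (2.6) reads

$$
P_\infty(x)=\delta_\infty\int_x^1\frac{z^2\rho(z)}{r_\infty(z)}\,dz .
$$

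We know that $\|P_\infty-\bar p\|_\infty\lesssim\varepsilon$ and $|z^2\rho/r_\infty-z\bar\rho|\lesssim\varepsilon$. Letting $x\to0$ gives $|\delta_\infty-\delta|\lesssim\varepsilon$. Differentiating then gives $\operatorname{Lip}(P_\infty-\bar p)\lesssim\varepsilon$. Lemma 7, with $t=\infty$ and $x_0=\frac12$, proves (2.7).

*Genericity.* The Lipschitz seminorm is lower semicontinuous on $L^\infty$, and $\varepsilon$ depends continuously on the datum. So the set where (2.7) fails is open.

For density, take a datum satisfying (2.7) and a function $0\le\theta\in C_c^\infty(\frac12,1)$. Add $\psi(x)=\int_x^1\rho\theta$ to $P_0$. Integration by parts shows that the new datum is admissible, with $h_0$ increased by $\alpha_0^{2-3\gamma}(r_0/x)^2\theta$. Its distance from the old datum is $O(\|\theta\|_2)$, while $\operatorname{Lip}\psi=\|\rho\theta\|_\infty$.

Concentrate $\theta$ near a Lebesgue point at which $\rho>0$. We can then make $\|\theta\|_2$ arbitrarily small and $\|\rho\theta\|_\infty$ arbitrarily large, so that (2.7) fails.

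This failure does not require rough data. Start from the self-similar datum, and fix one $\theta$ for which $\|\bar\rho\theta\|_\infty/\|\theta\|_2$ is large enough. Then $P_0=\bar p+\lambda\psi$ violates (2.7) for all small $\lambda>0$. These data also satisfy the hypotheses of Theorem 2.

*The lower bound.* The functional $\alpha^{3\gamma-2}L$ converges in $V'$ to a limit $\ell_\infty$. Condition (2.6) says exactly that $\ell_\infty$ is a multiple of $(\xi_\infty,\cdot)_\rho$. If it fails, there is $\varphi\in V$ with $(\xi_\infty,\varphi)_\rho=0$ and $\ell_\infty(\varphi)\ne0$.

Test (2.1) with $\varphi-\Pi_\xi\varphi$, which tends to $\varphi$ in $V$. By Lemma 5(a),

$$|(h,\varphi-\Pi_\xi\varphi)_\rho|=|(h-\Pi_\xi h,\varphi)_\rho|\lesssim a_\xi(h,h)^{1/2}.$$

For large $t$ we therefore have

$$
c\,\alpha^{4-6\gamma}\le a_\xi(h,h)+\|D_\xi w\|_2^2,
$$

with $c>0$ depending on the solution. Integrate over $[t,2t+1]$. By Lemma 8 the first term on the right is negligible. Hence $[\|D_\xi w\|_2]_t\gtrsim t^{2-3\gamma}$, which is the claim. ∎

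**Remark 9 (strong radial solutions).** Suppose that $P_0,J_0\in H^1_{\rm loc}((0,1])$, as is the case in [1]. No smallness is needed in this space. Lemma 7 gives $P(t)\in H^1_{\rm loc}((0,1])$, and (6.3) gives the same for $b$. The identity $\partial_t\log J=\alpha^{-2}(b+3w/r)$ then gives it for $J$. Thus $r,w\in H^2_{\rm loc}((0,1])$ for a.e. $t$, and (1.1) holds almost everywhere.

## 7. Proof of Theorem 4

Here $\beta_*=5$, and constants may depend on the solution. By (5.8) and (5.10), and because $\gamma>5/3$,

$$
\int_t^{2t}H^2\lesssim t^{-5},\qquad f=o(t^{-3}). \tag{7.1}
$$

By (5.9), $\int_0^\infty\alpha H<\infty$, so $w\to w_\infty$ in $V$. By (2.4), $D_{\xi_\infty}w_\infty=0$. Lemma 5(a) then gives $w_\infty=K\circ\xi_\infty$, with $K$ of the form (3.1). Consequently $G\to G_\infty=(\nabla K)\circ\xi_\infty$ in $L^2$.

**Step 1: $(G_\infty^2)^\circ\not\equiv0$.** Test (2.1) with constant vectors $c$ and with $c\times X$. This gives $\int\rho X_{tt}=0$ and $\int\rho\,X\times X_{tt}=0$. Denoting centers of mass by a subscript $c$, we conclude that

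$$
\int\rho\,(X-X_c)\times X_t=\int\rho\,(\xi-\xi_c)\times w
$$

is constant. It is nonzero by hypothesis. Letting $t\to\infty$, we see that $K$ is not of the form $c_0+\lambda z$.

By (3.1), $\nabla K$ is therefore a multiple of the identity plus a skew matrix field $\Omega\not\equiv0$. Hence $((\nabla K)^2)^\circ=(\Omega^2)^\circ$. The square of a nonzero skew $3\times3$ matrix is symmetric of rank two, so its trace-free part is nonzero.

**Step 2: the shear cannot decay faster.** We claim that

$$
\liminf_{t\to\infty}\ t^5\int_t^{2t}\|D_\xi w\|_2^2>0. \tag{7.2}
$$

Suppose instead that this expression tends to zero along a sequence $t_n\to\infty$. Testing (2.1) with $h$ gives $\|h\|_\rho^2\lesssim(\|D_\xi w\|_2+f)H$. By (7.1),

$$t_n^5\int_{t_n}^{2t_n}\|h\|_\rho^2\to0.$$

Fix a nonzero function $0\le\chi\in C_c^\infty(1,2)$, and put

$$
z_n=t_n\int\chi(t/t_n)\,\alpha h\,dt .
$$

By the Cauchy–Schwarz inequality, $z_n$ is bounded in $V$ and tends to zero in $L^2_\rho$. Since $\rho>0$ a.e., it follows that $z_n\rightharpoonup0$ in $V$.

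Multiply the identity

$$\partial_t(D_\xi w)=\alpha D_\xi h-\alpha^{-2}(G^2)^\circ$$

by $t_n\chi(t/t_n)$ and integrate in time. This gives

$$
t_n\int\chi(t/t_n)\,\alpha^{-2}(G^2)^\circ\,dt=t_n\int\chi(t/t_n)\,\alpha D_\xi h\,dt+\int\chi'(t/t_n)\,D_\xi w\,dt .
$$

We pass to the limit in each term.

- The last term is $O(t_n^{-2})$ in $L^2$, by (2.4).
- The first term on the right equals $D_{\xi_\infty}z_n+o(1)$ in $L^2$, by (7.1) and the uniform convergence of $A$. It therefore tends weakly to zero.
- By (1.2), the left side converges in $L^1$ to $v_\infty^{-2}\big(\int\chi(\tau)\tau^{-2}d\tau\big)(G_\infty^2)^\circ$.

This contradicts Step 1 and proves (7.2). The first assertion of the theorem follows, since $\mathbb Du\circ X=\alpha^{-2}D_\xi w$.

**Step 3: growth of the pressure.** By (2.2) and (7.2), for large $t$,

$$\int_B\big(Q(2t)-Q(t)\big)\gtrsim t^{3\gamma-9}.$$

Summing over dyadic intervals gives $\int_BQ(t)\gtrsim\log t$ if $\gamma=3$, and $\int_BQ(t)\gtrsim t^{3\gamma-9}$ if $\gamma>3$. Estimate (2.5) gives the matching upper bounds. Since $P\simeq Q$, the theorem follows. ∎
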